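# A short proof of relaxation for fermionic quantum walkers in a bosonic reservoir, at every nonzero coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Bourget, Joye and Spehner states that fermionic quantum walkers, coupled strongly enough to a bosonic reservoir, converge exponentially to a mixture of infinite-temperature states. We give a short proof that uses only the characteristic function of a Gaussian vector, compactness, and a Vandermonde determinant. It needs no perturbation series. It works for every nonzero coupling, under weaker hypotheses that involve only one-particle operators.

## 1. Model and results

### The model

Let $\mathcal H$ be a Hilbert space of finite dimension $d\ge2$. Let $\mathcal F=\bigoplus_{n=0}^d\wedge^n\mathcal H$, and let $P_n$ be the orthogonal projection onto $\wedge^n\mathcal H$. Fix a unitary $V$ and a self-adjoint $\tau$ on $\mathcal H$, with second quantizations $G=\Gamma(V)$ and $T=\mathrm d\Gamma(\tau)$. Write $T=\sum_\mu\mu B^\mu$ for the spectral decomposition of $T$.

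Choose an orthonormal basis with $V\psi_k=z_k\psi_k$. The ordered wedge products $\psi_I$, for $I\subset[d]=\{1,\dots,d\}$, form an orthonormal basis of $\mathcal F$. Put $\Omega=\psi_\emptyset$ and $F=\psi_{[d]}$, so that $T\Omega=0$ and $TF=(\operatorname{tr}\tau)F$. With $\tau_{kl}=\langle\psi_k,\tau\psi_l\rangle$ and the hopping operators $E_{kl}=a^*(\psi_k)a(\psi_l)$, we have
$$
T=\sum_{k,l}\tau_{kl}E_{kl},\qquad GE_{kl}G^*=\frac{z_k}{z_l}E_{kl}. \tag{1}
$$

The reservoir is the bosonic Fock space over $\ell^2(\mathbb Z)$. Let $(\delta_j)$ be the canonical basis of $\ell^2(\mathbb Z)$ and $S\delta_j=\delta_{j-1}$ the shift. Put $\varphi(f)=(b(f)+b^*(f))/\sqrt2$ and $W(f)=e^{i\varphi(f)}$. For real-valued $f,g$, these Weyl operators satisfy
$$
W(f)W(g)=W(f+g),\qquad \Gamma(S)^*W(f)\Gamma(S)=W(S^{-1}f). \tag{2}
$$
The reservoir starts in the quasi-free state $\omega_B(W(f))=e^{-\langle f,Kf\rangle/4}$, where $K\ge1$ is a bounded operator.

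For a coupling constant $\lambda\in\mathbb R$, the one-step evolution and the reduced dynamics are
$$
U=e^{-i\lambda T\otimes\varphi(\delta_0)}\,(G\otimes\Gamma(S)),\qquad
\mathcal T_tX=(\mathrm{id}\otimes\omega_B)\big(U^{-t}(X\otimes1)U^t\big),
$$
for $t\in\mathbb N$ and $X\in\mathcal B(\mathcal F)$.

We give $\mathcal B(\mathcal F)$ the Hilbert–Schmidt inner product and norm $\|\cdot\|$, and define
$$
\mathcal VX=G^*XG,\qquad LX=[T,X].
$$
Then $\mathcal V$ is unitary and $L$ is self-adjoint.

Call a density matrix $\rho$ on $\mathcal F$ *admissible* if $TF\ne0$ or $\langle\Omega,\rho F\rangle=0$. Set
$$
\rho^\infty=\sum_{n=0}^d\binom dn^{-1}\operatorname{tr}(\rho P_n)\,P_n .
$$

### What was known

The main result of Bourget, Joye and Spehner [1, §5.3] has three hypotheses.

* **(SND)** The eigenvalues of $\mathcal V$ are simple, except for $1$, which has multiplicity $2^d$.
* **(Diag)** $\langle\psi_I,B^\mu\psi_I\rangle\neq0$ whenever $0<|I|<d$ and $\mu$ is an eigenvalue of $T$ on $\wedge^{|I|}\mathcal H$.
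* **(OffDiag)** If $I\ne J$ and $|I|=|J|$, then $\langle\psi_I,B^\mu\psi_J\rangle\ne0$ for some $\mu$.

**Theorem A** ([1]). *Assume (SND), (Diag) and (OffDiag). There is $\lambda_0>0$ such that, for $|\lambda|>\lambda_0$, every admissible $\rho$ and every $X$, $\operatorname{tr}(\rho\,\mathcal T_tX)$ converges exponentially to $\operatorname{tr}(\rho^\infty X)$.*

The proof in [1] is the only one I know. It expands $\mathcal T_t$ around the dynamics at $\lambda=\infty$, which is given by the powers of a non-normal contraction. It analyses the Jordan decomposition and peripheral spectral projections of that contraction, then bounds and resums the expansion. Finally it determines the peripheral eigenvalues and the fixed space by separate arguments. The resummation is what requires large $\lambda$.

### What is new

We assume only the following.

* **(H1)** The ratios $z_k/z_l$, for ordered pairs $k\ne l$, are distinct and different from $1$.
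* **(H2)** The graph on $[d]$ that joins $k\neq l$ when $\tau_{kl}\ne0$ is connected.

**Theorem B.** *Assume (H1) and (H2). For **every** $\lambda_0>0$ there are $C,\gamma>0$, depending only on $V,\tau,\lambda_0$, such that*
$$
\big|\operatorname{tr}(\rho\,\mathcal T_tX)-\operatorname{tr}(\rho^\infty X)\big|\le Ce^{-\gamma t}\|X\|
$$
*for all $|\lambda|\ge\lambda_0$, all $K\geq 1$, all admissible $\rho$, all $X$ and all $t$.*

**Theorem B contains Theorem A.** The operator $|\psi_l\rangle\langle\psi_k|$ is an eigenvector of $\mathcal V$ with eigenvalue $z_k/z_l$, and the $2^d$ operators $|\psi_I\rangle\langle\psi_I|$ are fixed. So (H1) is the one-particle part of (SND). If (H2) fails, then $\tau$ is block diagonal in the basis $(\psi_k)$. So are its spectral projections $B^\mu|_{\mathcal H}$, and (OffDiag) fails already for $|I|=|J|=1$. The hypothesis (Diag) is not needed.

Weakening (SND) matters, because as stated in the arXiv version of [1] it cannot hold when $d\ge2$. Indeed, the off-diagonal eigenvectors $|\Omega\rangle\langle\psi_1|$ and $|\psi_2\rangle\langle\psi_1\wedge\psi_2|$ of $\mathcal V$ both have eigenvalue $z_1$. Our proof makes no use of this defect. Condition (H1), which [1] uses in its corollary for a single fermion, holds for almost all eigenvalues $(z_k)$. For each such $V$, (H2) holds for almost all $\tau$. An explicit example is $z_k=\exp(2^k i)$, with $\tau$ the adjacency matrix of a path.

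### The idea, and credit

Write $K=1+(K-1)$. The part $K-1$ carries all the memory of the reservoir, but it only produces random rotations generated by $T$. The part $1$ damps, at every step, whatever fails to commute with $T$. We show that this damping forces decay for *every* sequence of rotations, so their correlations never have to be estimated.

The ingredients have precedents. Formula (3) below is from [1]. Writing a thermal state as a randomly displaced vacuum goes back to Glauber [2]. The equality case of a Hilbert–Schmidt contraction is used for a single map in [1, 3], and compactness arguments for products are standard for paracontracting matrices [4]. Conditions like (H1) and (H2), and the commutator argument that goes with them, come from quantum control theory [5, 6]. No result from these papers is assumed below.

## 2. Proof of Theorem B

### Step 1. The dynamics is an average of products

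The spectral projections of $L$ are $\Pi_sX=\sum_{\mu-\nu=s}B^\mu XB^\nu$. The coupling factor in $U$ equals $\sum_\mu B^\mu\otimes W(-\lambda\mu\delta_0)$. Hence (2) gives, for real-valued $f$,
$$
U^*\big(X\otimes W(f)\big)U=\sum_{s\in\sigma(L)}\mathcal V\Pi_sX\otimes W(\lambda s\delta_1+S^{-1}f).
$$
Iterate this $t$ times, starting from $f=0$, and apply $\omega_B$. Identifying $\theta\in\mathbb R^t$ with $\sum_{j=1}^t\theta_j\delta_j$, we get the finite sum
$$
\mathcal T_t=\sum_{\theta\in\sigma(L)^t}e^{-\lambda^2\langle\theta,K\theta\rangle/4}\;\mathcal V\Pi_{\theta_1}\cdots\mathcal V\Pi_{\theta_t}. \tag{3}
$$

Since $K\ge1$, the quadratic form $\frac{\lambda^2}2\langle\theta,(K-1)\theta\rangle$ on $\mathbb R^t$ is nonnegative. It is therefore the variance of $\theta\cdot\eta$ for some centred, possibly degenerate, Gaussian vector $\eta\in\mathbb R^t$. The formula for the characteristic function of $\eta$ gives
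$$
e^{-\lambda^2\langle\theta,K\theta\rangle/4}=\mathbb E\prod_{j=1}^te^{i\eta_j\theta_j-\lambda^2\theta_j^2/4}.
$$
Insert this in (3). Under the expectation the sum factorizes, so
$$
\mathcal T_t=\mathbb E\,[A_1\cdots A_t],\qquad A_j=\mathcal V\,e^{i\eta_jL-\lambda^2L^2/4}. \tag{4}
$$

### Step 2. All these products contract

Let $\Delta$ be the least modulus of a nonzero eigenvalue of $L$ (take $\Delta=1$ if $L=0$). For $|\lambda|\ge\lambda_0$, every factor in (4) lies in the compact set
$$
\mathcal A=\Big\{\mathcal Vh(L)\ :\ h:\sigma(L)\to\mathbb C,\ \ h(0)=1,\ \ |h(s)|\le e^{-\lambda_0^2\Delta^2/4}\text{ for }s\ne0\Big\}.
$$
By the spectral theorem for $L$, each $A\in\mathcal A$ satisfies
$$
AX=\mathcal VX\ \text{ if }LX=0,\qquad \|AX\|<\|X\|\ \text{ if }LX\ne0. \tag{5}
$$

Define
$$
\mathcal N=\{X:\ L\mathcal V^jX=0\text{ for all }j\ge0\},
$$
and let $\mathcal Q$ be the orthogonal projection onto $\mathcal N$. The dimension is finite, so for some $m\ge1$ the conditions with $0\le j<m$ already define $\mathcal N$. The unitary $\mathcal V$ and the self-adjoint $L$ both preserve $\mathcal N$, hence also $\mathcal N^\perp$. So every $A\in\mathcal A$ preserves $\mathcal N^\perp$, and it equals $\mathcal V$ on $\mathcal N$.

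Suppose that a product of $m$ elements of $\mathcal A$ preserves the norm of $X$. No factor increases norms, so each factor preserves the norm of the vector it acts on. By (5), $LX=0$, and the rightmost factor sends $X$ to $\mathcal VX$. For the same reason $L\mathcal VX=0$, and the next factor sends $\mathcal VX$ to $\mathcal V^2X$. After $m$ steps we conclude that $X\in\mathcal N$.

Thus every product of $m$ elements of $\mathcal A$ strictly shortens every unit vector of $\mathcal N^\perp$. Both $\mathcal A^m$ and the unit sphere of $\mathcal N^\perp$ are compact. So there is $q\in(0,1)$, depending only on $V,\tau,\lambda_0$, such that all these products have norm at most $q$ on $\mathcal N^\perp$.

Now write $X=\mathcal QX+(1-\mathcal Q)X$, cut the product in (4) into blocks of length $m$, and take the expectation:
$$
\|\mathcal T_tX-\mathcal V^t\mathcal QX\|\le q^{\lfloor t/m\rfloor}\|X\|. \tag{6}
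$$

### Step 3. The observables that survive

Let $Y\in\mathcal N$. By the definition of $\mathcal N$ and (1), for every $j\ge0$ the operator $Y$ commutes with
$$
G^jTG^{-j}=\sum_k\tau_{kk}E_{kk}+\sum_{k\ne l}(z_k/z_l)^j\,\tau_{kl}E_{kl}.
$$
Geometric sequences with distinct ratios are linearly independent (Vandermonde). So by (H1), $Y$ commutes with $E_{kl}$ whenever $k\ne l$ and $\tau_{kl}\ne0$.

The anticommutation relations give $[E_{kl},E_{lp}]=E_{kp}$ for $k\ne p$. Following simple paths in the connected graph of (H2), we see that $Y$ commutes with every $E_{kl}$, $k\ne l$. Hence it also commutes with $[E_{kl},E_{lk}]=E_{kk}-E_{ll}$. We now read off the entries $Y_{IJ}=\langle\psi_I,Y\psi_J\rangle$.

* The vector $\psi_I$ is an eigenvector of $E_{kk}-E_{ll}$ with eigenvalue $\mathbf 1_I(k)-\mathbf 1_I(l)$. So $Y_{IJ}\ne0$ forces the function $\mathbf 1_I-\mathbf 1_J$ to be constant on $[d]$. This means $I=J$ or $\{I,J\}=\{\emptyset,[d]\}$.
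* Suppose $J$ arises from $I$ by replacing $l\in I$ with $k\notin I$. Then $E_{kl}\psi_I=\pm\psi_J$ and $E_{kl}^*\psi_J=\pm\psi_I$, with the same sign. So $0=\langle\psi_J,[Y,E_{kl}]\psi_I\rangle=\pm(Y_{JJ}-Y_{II})$. Hence $Y_{II}$ depends only on $|I|$.

Therefore, for some scalars $y_n,u,v$,
$$
Y=\sum_{n=0}^dy_nP_n+u\,|\Omega\rangle\langle F|+v\,|F\rangle\langle\Omega|. \tag{7}
$$
If $TF\ne0$, then $[T,Y]=0$ forces $u=v=0$.

### Conclusion

Apply (7) to $Y=\mathcal QX$. Each $P_n$ commutes with $G$ and $T$, so it lies in $\mathcal N$. Thus $\operatorname{tr}(P_nX)=\operatorname{tr}(P_nY)=\binom dn y_n$.

The map $\mathcal V$ fixes each $P_n$ and multiplies the last two terms of (7) by phases. For admissible $\rho$, those two terms have zero expectation. Hence
$$
\operatorname{tr}(\rho\,\mathcal V^t\mathcal QX)=\sum_ny_n\operatorname{tr}(\rho P_n)=\operatorname{tr}(\rho^\infty X).
$$
Since $\|\rho\|\le1$, estimate (6) and the Cauchy–Schwarz inequality prove the theorem, with $C=1/q$ and $\gamma=m^{-1}\ln(1/q)$. ∎

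## 3. Complements

Nothing in this section is needed for Theorem B.

**The hypotheses.** Steps 1 and 2 use neither (H1) nor (H2). So (6) describes the long-time behaviour for any unitary $G$ and any self-adjoint $T$ on $\mathcal F$.

Condition (H2) is necessary for the conclusion of Theorem B. If $J\ne[d]$ is a connected component of the graph, then $X=\sum_{k\in J}E_{kk}$ commutes with $G$ and $T$, so $\mathcal T_tX=X$. For $\rho=|\psi_k\rangle\langle\psi_k|$ with $k\in J$, we get $\operatorname{tr}(\rho X)=1$, whereas $\operatorname{tr}(\rho^\infty X)=|J|/d$.

Condition (H1) cannot simply be dropped. For $d=2$, $(z_1,z_2)=(1,-1)$ and $T=E_{12}+E_{21}$, formula (4) gives $\mathcal T_tT=(-1)^tT$.

**The large-coupling estimate.** The other theorem of [1], in its §4.4, also follows quickly from (4). Let $G$ be any unitary and $T$ any non-scalar self-adjoint operator on $\mathcal F$. Put $A_\infty=\mathcal V\Pi_0$, which lies in $\mathcal A$. By Step 2, $A_\infty$ is unitary on $\mathcal N$ and has spectral radius $r<1$ on $\mathcal N^\perp$.

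**Proposition.** *If $r<e^{-\beta}<1$, there is $C_1$ such that for all sufficiently large $|\lambda|$, all $t$ and all $X$,*
$$
\|\mathcal T_tX-A_\infty^tX\|\le C_1\,t\,e^{-\beta t/2}\,e^{-\lambda^2\Delta^2/4}\,\|(1-\mathcal Q)X\|.
$$

*Proof.* The two maps agree on $\mathcal N$, so we work on $\mathcal N^\perp$. There, $|X|=\sup_{n\ge0}e^{\beta n}\|A_\infty^nX\|$ is a norm with $\|X\|\le|X|\le M\|X\|$ for some $M$.

Put $\kappa=e^{-\lambda^2\Delta^2/4}$. The factors in (4) satisfy $\|(A_j-A_\infty)X\|\le\kappa\|X\|$. In the operator norm induced by $|\cdot|$, we thus have $|A_\infty|\le e^{-\beta}$ and $|A_j-A_\infty|\le M\kappa$. So $|A_j|\le e^{-\beta/2}$ once $|\lambda|$ is large. Replacing the factors by $A_\infty$ one at a time gives
$$
|A_1\cdots A_t-A_\infty^t|\le tM\kappa\,e^{-\beta(t-1)/2}.
$$
Take the expectation, and set $C_1=M^2e^{\beta/2}$. ∎

In [1] the exponent is printed with $\Delta$ in place of $\Delta^2$. The square is the correct power, since for $K=1$ the operator $\mathcal T_1-A_\infty$ has norm exactly $e^{-\lambda^2\Delta^2/4}$.
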